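\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title{Area, Spiralling and Regular Covers in Scott's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two sharp quantitative forms of separability. Suppose a rank $r$ subgroup of a free group and an element outside it span a Stallings graph with $L$ edges, along whose arcs no word repeats more than $E$ times in a row. We separate them in index $((r+1)E+\sqrt{EL})L^{o(1)}$, and show that the term $rE$ is necessary. We also show that the worst-case degree of a regular cover of a hyperbolic surface which opens up a family of loops of total length $L$ is $L^{3+o(1)}$.
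\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group is \emph{separable} if every element outside $H$ also lies outside some finite index subgroup containing $H$. The group is \emph{residually finite} (RF) when the trivial subgroup is separable, and \emph{locally extended residually finite} (LERF) when every finitely generated subgroup is. Hall \cite{Hall} proved that free groups are LERF, and Scott \cite{Scott} did the same for surface groups.

The quantitative problem is to find how large the index must be. Buskin \cite{Buskin} excludes a word $g$ of a free group from a subgroup of index at most $|g|/2+2$. Beker, Mili\'cevi\'c and Mrazovi\'c \cite{BMM} improve this to $2|g|/5+O(1)$, and note that no sublinear bound is known. For surfaces, Patel \cite{Patel} bounds the index in terms of the area of the convex core of $H$, the length of its boundary, and the length of $g$. Hagen and Patel \cite{HP} make the dependence on $g$ linear. In each of these results the cover is built around an embedded copy of the core, or of a fixed proportion of the word, so the bound is at least linear in the length.

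Our first theorem removes this linear dependence on length. Fix a finite basis of a free group $F$. Given $H\le F$ and $g\notin H$, let $\Gamma(H,g)$ be the Stallings graph of $H$ with the path of $g$ folded onto it. Cut this graph into arcs at the two ends of that path and at the vertices of valence other than two. Its \emph{spiralling number} is the largest $E$ such that the label of some arc has a subword $u^E$ with $u\neq1$.

\begin{theorem}\label{main}
Let $H\le F$ have rank $r$, let $g\notin H$, and let $\Gamma(H,g)$ have $L$ edges and spiralling number $E$. Then $H$ is a free factor of a subgroup $K$ with $g\notin K$ and
\[
[F:K]\le \bigl((r+1)E+\sqrt{EL}\,\bigr)\,e^{C\sqrt{\log 2L}},
\]
where $C$ is an absolute constant.

Conversely, for all $1\le E\le r$ there is a pair $(H,g)$ in $F_2$ of rank at most $2r$, with spiralling number $E$ and at most $4rE$ edges, for which every subgroup containing $H$ but not $g$ has index greater than $rE$.
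\end{theorem}

So, for $E\le r$ and $L\le r^2E$, the worst-case index is $rE$ up to a factor $L^{o(1)}$ once $L\ge4rE$. On a surface with boundary, $r$ measures the area of the convex core and $L$ measures length. In this range the cost of Scott's theorem is therefore \emph{area times spiralling}, and length hardly matters (Corollary \ref{surface}). For example, $r$ generators of length $r$ with logarithmic spiralling need index $r^{1+o(1)}$, where Hall's argument gives about $r^2$. The cases $r\le1$ bound both the separating index of a word and its primitivity index \cite{GK} by $\sqrt{EL}\,L^{o(1)}$.

Our second theorem concerns regular covers. Bou-Rabee \cite{Bou} showed that a word of length $L$ in a free group survives in a quotient of order $O(L^3)$. Lower bounds were given in \cite{BM,KM,Thom}, and Bradford and Thom \cite{BT} reached $L^{3/2-o(1)}$, which they expect to be the truth. Scott's topological criterion deals with finitely many elements at once, and in that form we find the exact exponent. For a group $\Delta$ with a finite generating set, let $R_\Delta(L)$ be the least $Q$ with the following property: for every set $S\subset\Delta-\{1\}$ of total word length at most $L$, there is a quotient of order at most $Q$ in which all elements of $S$ survive.

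\begin{theorem}\label{cubic}
If $\Delta$ contains a nonabelian free group, then $R_\Delta(L)\ge L^{3-o(1)}$. If $\Delta$ is a nonabelian free group, or the fundamental group of a compact hyperbolic surface or of an orientable finite volume hyperbolic $3$-manifold, then
\[
L^{3-o(1)}\le R_\Delta(L)\le C_\Delta L^3 .
\]
\end{theorem}

Thus no argument that applies to finite sets can lower Bou-Rabee's exponent. Patel \cite{Patel} also lifts each closed geodesic to a simple curve in a cover of linear degree. For regular covers this fails badly.

\begin{corollary}\label{simple}
On any compact hyperbolic surface there are, for all large $\ell$, closed geodesics of length at most $\ell$ that have no simple elevation to any regular cover of degree at most $\ell^{3-o(1)}$.
\end{corollary}

The idea behind Theorem \ref{main} is to let many arcs share one random cover. Each arc enters the cover at one fixed vertex and leaves at another, meeting neither in between. Deleting those two vertices leaves a graph which carries nearly all of every arc, and we repeat the procedure on the short ends that remain. The final step is the completion of Hall and Stallings \cite{Stallings}. The use of edges crossed only once appears in \cite{GK,BMM}, and the exposure of a path in a random cover goes back to Broder and Shamir \cite{BrS}. The lower bound in Theorem \ref{cubic} adapts the random walk method of Kozma and Thom \cite{KT} and of Bradford and Thom \cite{BT}. The upper bound is Bou-Rabee's argument.

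We should say what is not proved. Theorem \ref{main} does not cover closed surfaces, it gives nothing new when $E$ is comparable to $L$, and we do not know whether its square root is optimal. Theorem \ref{cubic} does not determine the exponent for a single element.

\section{Preliminaries}

The letter $C$ denotes a constant, absolute unless we say otherwise, whose value may change from line to line.

All graphs are finite and directed, with edges labelled by basis elements of $F$, and all maps of graphs preserve labels. A \emph{letter} is a basis element or its inverse. A \emph{slot} is a pair consisting of a vertex and a letter. An edge \emph{fills} the slot if it can be crossed from that vertex while reading that letter. A graph is \emph{folded} if no slot is filled twice, and it is a \emph{cover} if every slot is filled exactly once. A cover is the same thing as an action of $F$ on its vertices. Every folded graph lies in a cover with the same vertices, since a partial injection of a finite set extends to a permutation.

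\medskip
\noindent{\bf Definition.} A \emph{marked graph} is a folded graph with a set of marked vertices which meets every component and includes all vertices of valence other than two. Cutting at the marked vertices divides it into \emph{arcs}. Its spiralling number is defined from the arcs as in Section 1.

\medskip
\noindent{\bf Definition.} A map $f$ from a marked graph to a folded graph is \emph{separating} if each marked vertex $x$ is the only vertex sent to $f(x)$.

\medskip
The spiralling number enters only through the next observation.

\begin{lemma}\label{occ}
Let $w$ label an arc of a graph with spiralling number at most $E$. A word of length $b$ occurs at most $E$ times in $w$ with its first letter in a given range of $b$ consecutive positions.
\end{lemma}

\begin{proof}
Two occurrences at distance $d<b$ together form a subword of length $b+d$ and period $d$. This contains a power with exponent $\lfloor b/d\rfloor+1>b/d$, so $d>b/E$. Hence $k$ occurrences span at least $(k-1)b/E$ positions, and this is less than $b$. Therefore $k\le E$.
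\end{proof}

\section{Long Paths in a Random Cover}

A \emph{random cover} of degree $M$ is given by independent uniform permutations of $M$ points, one for each basis element. We show that a path of length a little below $M$ seldom returns to any given point of itself. No hypothesis on the word is needed.

\begin{lemma}\label{random}
Let $w_1\cdots w_n$ be a reduced word and let $M\ge 2n$. Let $x_0,\dots,x_n$ be the vertices of its path from a fixed vertex $x_0$ in a random cover of degree $M$. There is an event $\mathcal G$ such that
\[
\Prob(\mathcal G)\ge 1-\frac{288\,n\log_2 2n}{M},
\qquad
\Prob(\mathcal G\text{ and }x_t=x_{t'})\le\frac4M\quad\text{for all }t<t'.
\]
\end{lemma}

\begin{proof}
Step $\tau$ of the path goes from $x_{\tau-1}$ to $x_\tau$. Let $I=(t,t']$ be an interval of steps. A step of $I$ is \emph{single} in $I$ if no other step of $I$ uses its edge. We call $I$ \emph{good} if at least half of its steps are single in $I$, and a \emph{loop} if $x_t=x_{t'}$. Let $\mathcal G$ be the event that every interval is good.

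We first show that for each $I$,
\begin{equation}\label{goodloop}
\Prob(I\text{ is a good loop})\le 4/M .
\end{equation}
By symmetry we may take $x_0$ uniform and independent of the cover. Then the same is true of $x_t$, so we may condition on $x_t=y$. Fix $\tau\in I$. Expose the path that reads $w_{t+1}\cdots w_{\tau-1}$ starting at $y$, and call its end $z$. Expose, backwards, the path that reads $w_{\tau+1}\cdots w_{t'}$ ending at $y$, and call its start $z'$. If $I$ is a loop in which $\tau$ is single, then the edge reading $w_\tau$ at $z$ is still unexposed and leads to $z'$. This has conditional probability at most $1/(M-n)\le 2/M$. A good loop has at least $|I|/2$ single steps, so summing over $\tau$ gives \eqref{goodloop}. The second assertion of the lemma follows.

Now suppose that $\mathcal G$ fails, and let $I$ be a shortest interval that is not good. Suppose steps $\tau<\tau'$ of $I$ use the same edge. If they cross it in the same direction, then $(\tau,\tau']$ is a loop. Otherwise $(\tau,\tau'-1]$ is a loop, and it is nonempty because the word is reduced. In both cases the loop is a proper subinterval of $I$, so it is good. A loop $(t,t']$ accounts in this way for at most the three steps $t,t',t'+1$. Hence $I$ contains more than $|I|/6$ good loops.

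Choose $j\ge1$ with $2^{j-1}<|I|\le2^j$. Then $I$ lies in a window $(i2^j,(i+2)2^j]$, with $i\geq0$ and $i2^j<n$, and this window contains more than $2^j/12$ good loops. A window has at most $3\cdot4^j$ subintervals. By \eqref{goodloop} and Markov's inequality, a given window contains that many good loops with probability at most $144\cdot2^j/M$. There are at most $2n/2^j$ windows for each $j$, and at most $\log_2 2n$ values of $j$. Summing gives the first assertion.
\end{proof}

\section{Compression}

In this section we replace a family of long arcs by a few shared covers and some much shorter arcs.

\begin{lemma}\label{step}
Let $\Gamma$ be a marked graph with spiralling number at most $E$. Let $b\ge1$ and $\ell\ge12b$ be integers, and choose $m\geq 1$ arcs with lengths in $(\ell/2,\ell]$. There is a separating map from $\Gamma$ to a marked graph $\Gamma'$, sending marked vertices to marked vertices, such that:
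\begin{enumerate}
\item each arc that was not chosen maps isomorphically to an arc of $\Gamma'$;
\item apart from these arcs and arcs of length one, $\Gamma'$ has at most $4m$ arcs, each of length at most $3b$ and labelled by a subword of a chosen arc;
\item the number of marked vertices grows by at most $C(mE+\ell)(\ell/b)^2\log^3(2m\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $M\le C\ell\log2\ell$ with $M\ge32\ell$ and $288\,\ell\log_2(2\ell)\le M/4$. We use covers $X$ of degree $M$ with two distinguished vertices $o\ne o'$.

\medskip
\noindent\emph{Step 1: Entrances.} Orient each chosen arc, and let $w_1\cdots w_n$ be the label of one of them. Note that $n>6b$. Put
\[
I=\{2b,\dots,3b-1\},\qquad J=\{n-3b+1,\dots,n-2b\}.
\]
For $i\in I$, let $y_i=o,\,y_{i+1},\dots,y_n$ be the path in $X$ that reads $w_{i+1}\cdots w_n$. We call $i$ an \emph{entrance}, with \emph{exit} $j$, if $j\in J$, $y_j=o'$, and $y_t\notin\{o,o'\}$ for $i<t<j$. Distinct entrances have distinct exits, because $i$ is recovered from $j$ by reading backwards from $o'$ until $\{o,o'\}$ is next met.

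Let $X$ be random, and fix $i\in I$ and $j\in J$. By Lemma \ref{random}, with probability at least $1-\frac14-\frac{8\ell}M\ge\frac12$, each of the vertices $y_i$ and $y_j$ occurs only once on the path. Given this event, $y_j$ is uniform among the vertices other than $o$, by symmetry. So $i$ is an entrance with exit $j$ with probability at least $1/2M$. Summing over $i$ and $j$, the expected number of entrances is at least $b^2/2M$.

Call $X$ \emph{suitable} for the arc if there are at least $b^2/4M$ entrances. There are never more than $b$, so $X$ is suitable with probability at least $b/4M$.

\medskip
\noindent\emph{Step 2: Assigning arcs to covers.} The \emph{head} of an entrance $i$ with exit $j$ is $w_{i-b+1}\cdots w_i$, and its \emph{tail} is $w_{j+1}\cdots w_{j+b}$. We will assign a cover and an entrance to each chosen arc. Arcs with the same cover must have distinct heads and distinct tails.

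Suppose $m'$ arcs are still unassigned. By Step 1, some $X$ is suitable for at least $m'b/4M$ of them. Assign these to $X$ one at a time. By Lemma \ref{occ}, each arc already assigned to $X$ forbids at most $E$ entrances of the next arc through its head, and at most $E$ through its tail. So we can go on until we have assigned either $b^2/8EM$ arcs or all those for which $X$ is suitable. We then start again with a new, disjoint cover.

The first outcome occurs at most $8EMm/b^2$ times. The second multiplies the number of unassigned arcs by at most $1-b/4M$, so it occurs at most $1+(4M/b)\log m$ times. The covers used therefore have at most
\[
M\Bigl(\frac{8EMm}{b^2}+1+\frac{4M}{b}\log m\Bigr)\le C(mE+\ell)(\ell/b)^2\log^3(2m\ell)
\]
vertices in total.

\medskip
\noindent\emph{Step 3: Gluing.} For each cover $X$ used, delete $o$, $o'$ and the edges at them, and call the result $B$. Take an arc assigned to $X$, with entrance $i$ and exit $j$. Map its part between positions $i+1$ and $j-1$ onto the path $y_{i+1},\dots,y_{j-1}$, which lies in $B$. Keep the initial and final segments of the arc, now attached to $B$ at $y_{i+1}$ and $y_{j-1}$. Each of these segments has between $2b+1$ and $3b$ edges.

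An initial segment fills a slot of $B$ whose edge in $X$ led to $o$. A final segment fills a slot whose edge led to $o'$. These slots are vacant in $B$, and no slot is of both kinds. So the graph can fail to be folded only where several segments of the same kind fill one slot.

Fold such segments together along their common part, starting from $B$. Since their heads, or their tails, are distinct, any two of them share at most $b$ edges. The folding therefore stops before it reaches a marked vertex of $\Gamma$. If $k$ segments fill one slot, they fold to a tree with at most $k-1$ branch vertices and at most $2k-1$ arcs.

The result $\Gamma'$ is folded, and no vertex has been identified with a marked vertex of $\Gamma$. Mark the old marked vertices, the branch vertices of the trees, and all vertices of each $B$. As there are $2m$ segments in all, (1), (2) and (3) follow.
\end{proof}

\section{Bounding the number of vertices}

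We now apply Lemma \ref{step} at every scale. It shortens arcs by a factor that we are free to choose, while it only quadruples their number.

\begin{theorem}\label{compress}
A connected marked graph with $s\geq1$ arcs, $L$ edges and spiralling number $E$ has a separating map to a connected cover of degree at most
\[
\bigl(sE+\sqrt{EL}\,\bigr)\,e^{C\sqrt{\log2L}}.
\]
\end{theorem}

\begin{proof}
Put $\Lambda=\log2L$, $\rho=12e^{\sqrt\Lambda}$ and $\ell_0=\lceil\sqrt{EL}\,\rceil$. Mark further vertices so that every arc has length at most $\ell_0$. This can be done leaving at most $s_0=s+L/\ell_0$ arcs.

Go through the powers of two $\ell$ with $\rho\le\ell<2\ell_0$, in decreasing order. At stage $\ell$, apply Lemma \ref{step} with $b=\lfloor\ell/\rho\rfloor$ to all $m_\ell$ arcs with length in $(\ell/2,\ell]$, if there are any. By (2), the spiralling number never increases, and the new arcs are shorter than $\ell/2$. At the end every arc has length less than $\rho$. The composite map is separating.

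At each stage, regard the new arcs in (2) as children of the chosen arcs, with at most four children to a parent. A child is shorter than its parent by a factor of at least $\rho/6>e^{\sqrt\Lambda}$, so there are at most $\sqrt\Lambda$ generations after the first. The number of arcs of length at least two that ever occur is thus at most
\[
s_1=4^{\sqrt\Lambda+1}s_0 .
\]
In particular $\sum m_\ell\le s_1$, and $\log(2m_\ell\ell)\le C\Lambda$. By (3), the number of marked vertices at the end is at most
\[
s_0+1+C\rho^2\Lambda^3\sum_\ell(m_\ell E+\ell)\le C\rho^2\Lambda^3(s_1E+\ell_0).
\]
There are at most $\rho s_1$ unmarked vertices. Since $s_0E\le sE+\sqrt{EL}$, the total satisfies the stated bound. Complete the graph to a cover on the same vertices, and take the component containing the image.
\end{proof}

\section{Free Groups are LERF in Small Index}

We prove Theorem \ref{main} in a form that allows several elements. Let $\Gamma(H,g_1,\dots,g_t)$ be the Stallings graph of $H$ with the paths of the $g_i$ folded onto it. Mark the base vertex, the ends of these paths, and the vertices of valence other than two.

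\begin{theorem}\label{lerf}
Suppose $H$ has rank $r$ and $\Gamma(H,g_1,\dots,g_t)$ has $L\geq 1$ edges and spiralling number $E$. Then $H$ is a free factor of a subgroup $K$ with
\[
[F:K]\le\bigl((r+t)E+\sqrt{EL}\,\bigr)\,e^{C\sqrt{\log2L}},
\]
such that those of the cosets $H,Hg_1,\dots,Hg_t$ that are distinct give distinct cosets of $K$.
\end{theorem}

\begin{proof}
Call the graph $\Gamma$, and suppose it has $s$ arcs and $V$ marked vertices. Then $V=s-r+1$. All but $t+1$ of the marked vertices have valence at least three, so $2s\ge3V-2(t+1)$ and $s\le3r+2t$. Let $f\colon\Gamma\to X$ be the map given by Theorem \ref{compress}, and let $K$ be the stabilizer of the image of the base vertex. Then $K$ contains $H$ and has the required index. The assertion about cosets holds because $f$ is separating.

Choose edges $e_1,\dots,e_r$ whose removal from $\Gamma$ leaves a tree $T$. We may take each $e_i$ to be an end edge of its arc. Since $f$ is separating and $\Gamma$ is folded, no other edge has the same image as $e_i$. So $f(T)$ lies in the graph $X'$ obtained by removing the edges $f(e_i)$ from $X$. As $f(T)$ contains the ends of these edges, $X'$ is connected. The basis element of $H$ dual to $e_i$ crosses $f(e_i)$ once and otherwise stays in $X'$. Hence $K=\pi_1(X')*H$.
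\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is the case $t=1$. For the lower bound, let $F_2=\langle a,b\rangle$. Take vertices $0,1,\dots,(r+1)E$, with base vertex $0$, and add
\begin{itemize}
\item an $a$-edge from each vertex to the next;
\item a $b$-edge from $y$ to $y+1$ for $0\le y<E$;
\item a $b$-loop at each of $2E,3E,\dots,(r+1)E$.
\end{itemize}
This folded graph defines a subgroup $H$ of rank $r+E\le2r$, and $g=a\notin H$. It has spiralling number $E$ and at most $4rE$ edges.

Suppose $K\ge H$ has index at most $(r+1)E$. Then $a^d\in K$ for some $d$ with $1\le d\le(r+1)E$. Passing to a multiple if necessary, we may assume $E<d\le(r+1)E$. Write $d=x-y$, where $x$ carries a $b$-loop and $0\le y<E$. Then $Ka^x=Ka^y$, and so
\[
Ka^{y+1}=Ka^yb=Ka^xb=Ka^x=Ka^y .
\]
Therefore $a\in K$.
\end{proof}

Now let $\Sigma$ be a compact hyperbolic surface with nonempty geodesic boundary. Cut it into a disc along disjoint arcs, and take the dual basis of $\pi_1(\Sigma)$. Each geodesic then has a cutting sequence, which is a reduced word.

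Let $H$ be a subgroup of rank $r\ge1$. Choose the base point so that the Stallings graph of $H$ has no vertex of valence one. The convex core of $H$ has area $2\pi(r-1)$. Let $\ell$ be the total length of its boundary, or of the core geodesic when $r=1$. Let $\gamma\notin H$ be a geodesic loop of length $\ell_\gamma$. Finally, let $E$ be the largest exponent of a power in the cutting sequence of $\gamma$, or in that of a single turn, from any starting point, around a boundary curve of the core.

\begin{corollary}\label{surface}
There is a subgroup $K\le\pi_1(\Sigma)$ that contains $H$ as a free factor, omits $\gamma$, and has index at most
\[
\Bigl(rE+\sqrt{E(\ell+\ell_\gamma)}\,\Bigr)\,e^{C\sqrt{\log(2+\ell+\ell_\gamma)}},
\]
where $C$ depends only on $\Sigma$ and the cutting arcs.
\end{corollary}

\begin{proof}
The boundary curves of the core are the boundary cycles of a thickening of the Stallings graph, and they run along every arc of that graph. So $\Gamma(H,\gamma)$ has at most $C(\ell+\ell_\gamma)$ edges and spiralling number at most $E$. Apply Theorem \ref{main}.
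\end{proof}

\section{Residual Finiteness in Regular Covers}

The lower bound in Theorem \ref{cubic} comes from the following statement.

\begin{theorem}\label{killer}
For every $Q$ there is a set $S_Q$ of nontrivial elements of $F_2$, of total length at most $Q^{1/3+o(1)}$, such that every homomorphism from $F_2$ to a group of order at most $Q$ kills some element of $S_Q$.
\end{theorem}

We use the following known results. Here ``simple'' means finite, nonabelian and simple, and the diameter of a group is the maximum over all its generating sets.

\begin{enumerate}
\item[(a)] Given nontrivial $w_1,\dots,w_m\in F_2$, there is a nontrivial word of length at most $16m^2\max|w_i|$ that vanishes at every pair of group elements at which some $w_i$ vanishes \cite[Lemma 2.2]{KT}.
\item[(b)] Some nontrivial word of length $O(\log^{9/2}Q)$ is a law in all solvable groups of order at most $Q$ \cite[Proposition 3.2]{Thom}.
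\item[(c)] For each $\epsilon>0$, a simple group $T$ has diameter at most $\max(|T|^\epsilon,C_\epsilon)$ \cite[Corollary 1.4]{BrT}. A product of $m$ simple groups, each of diameter at most $D$, has diameter at most $20m^3D^2$ \cite[Lemma 5.4]{BS}.
\item[(d)] The lazy random walk on a two-generator group of diameter $D$ has spectral gap at least $1/(CD^2)$ \cite{DS}.
\item[(e)] By the classification, there are at most two simple groups of each order, and $|\Out T|\le C\log|T|$.
\end{enumerate}

The next lemma is the source of the exponent $1/3$. The extreme case is $\PSL_2(q)$, where one short relation serves all $q$ at once.

\begin{lemma}\label{pairs}
For each $x\geq2$ there is a set $\mathcal T(x)$ of pairs $(j,n)$ of positive integers, with $\sum jn\le Cx^{1/3}$, that has the following property. If $T$ is simple and $x/2<|T|\le x$, then for some $(j,n)\in\mathcal T(x)$ at least $|T|/n$ elements $t\in T$ satisfy $t^j=1$.
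\end{lemma}

\begin{proof}
Any finite list of groups can be handled by the pairs $(1,|T|)$. This disposes of the sporadic groups, and lets us assume that $q$ is large in Case 4.

\emph{Case 1: $T=\PSL_2(q)$.} The proportion of involutions is at least $1/(q+1)$, and $(q+1)^3\le8|T|$. The single pair $(2,\lceil2x^{1/3}\rceil)$ suffices.

\emph{Case 2: $T$ is alternating of degree $k$.} Here $k\le\log_2x$. If $j$ is the odd one of $k$ and $k-1$, the proportion of $j$-cycles is $2/j$. We take the pairs $(j,j)$ with $j\le\log_2x$.

\emph{Case 3: $T$ is classical over $\mathbb F_q$, with natural module of dimension $d\ge160$.} Then $|T|\ge q^{d^2/4}$, and every element has order at most $q^{2d}\le x^{1/20}$. Some order is therefore shared by a proportion at least $x^{-1/20}$ of the elements. We take the pairs $(j,\lceil x^{1/20}\rceil)$ with $j\le x^{1/20}$, which contribute $O(x^{3/20})$.

\emph{Case 4: $T$ is of one of the finitely many remaining Lie types.} Take a maximal torus in the simply connected group. For large $q$, at least half of its elements are regular and have the torus as centralizer. A conjugacy class meets the torus in a bounded number of elements (see \cite{Carter}). So the conjugates of the torus make up a proportion at least $1/C$ of the group, and the same holds in $T$. We may thus use a pair $(j,C)$, where $j$ is a multiple of the exponent of a maximal torus. We take the diagonal torus for the unitary groups, and the maximally split torus for the others.
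\begin{itemize}
\item For untwisted and unitary groups, $j=q-1$ or $j=q+1$, and $q\le Cx^{1/8}$. These pairs contribute $O(x^{1/4})$.
\item For ${}^2D_k$, ${}^3D_4$ and ${}^2E_6$, $j=q^6-1$ and $q\le Cx^{1/28}$. These contribute $O(x^{1/4})$.
\item For the Suzuki and Ree groups, $j=q-1$, where $q\le Cx^{1/5}$ is a power of $2$ or $3$. These contribute $O(x^{1/5})$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{killer}]
We may take $Q$ large and consider only surjections $F_2\to G$ with $|G|\le Q$. Let $R$ be the solvable radical of $G$. The socle of $G/R$ is a product of at most $\log_2Q$ simple groups, and $G/R$ acts faithfully on it by conjugation.

Call a factor of the socle \emph{large} if its order exceeds $e^{\sqrt{\log Q}}$, and \emph{small} otherwise. Let $N=T_1\times\cdots\times T_m$ be the product of the large factors, so that $m\le\sqrt{\log Q}$. Let $G_1$ be the image of $G$ in $\Aut(N)$, and let $K$ be the kernel of $G\to G_1$. We first find words that die in $G_1$, and then deal with $K$. All the bounds $Q^{o(1)}$ below are uniform in $G$.

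\medskip
\noindent\emph{Step 1: The large factors.} The group $G_1$ contains $N$. By (e), the index is at most $m!\prod|\Out T_i|$, which is at most some $\kappa=Q^{o(1)}$. The Schreier generators of $N$ have length less than $2\kappa$, so (c) shows that $G_1$ has diameter $Q^{o(1)}$.

By (d) there is $\lambda=Q^{o(1)}$ such that the lazy random walk of length $\lambda$ in $F_2$ maps to each element of $G_1$ with probability at least $1/(2|G_1|)$. Increasing $\lambda$ to $C\log Q$ if necessary, the walk ends at the identity of $F_2$ with probability at most $Q^{-2}$. Let $w_1,w_2,\dots$ be independent samples of this walk.

A \emph{type} consists of a sequence $x_1,\dots,x_m$ of powers of two, together with pairs $(j_i,n_i)\in\mathcal T(x_i)$. We require $m\le\sqrt{\log Q}$ and $\prod x_i\le2^mQ$. For a type, put $j=\prod j_i$ and $n=\prod n_i$. There are $Q^{o(1)}$ sequences $(x_i)$, so Lemma \ref{pairs} gives
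\[
\sum_{\text{types}}jn\le Q^{o(1)}\,(2C)^{\sqrt{\log Q}}\,Q^{1/3}=Q^{1/3+o(1)} .
\]
Let $S'$ consist of the nontrivial words among the $w_k^{\,j}$ with $k\le\lceil32\kappa n\log Q\rceil$, taken over all types. Its total length is at most $Q^{1/3+o(1)}$.

Fix $N$ and the map $F_2\to G_1$. Choose the type that Lemma \ref{pairs} attaches to $T_1,\dots,T_m$. A proportion at least $1/(\kappa n)$ of the elements of $G_1$ lie in $N$ and have trivial $j$th power. So, with probability at least
\[
\frac1{2\kappa n}-\frac1{Q^2}\ge\frac1{4\kappa n},
\]
the word $w_k^{\,j}$ is nontrivial in $F_2$ and trivial in $G_1$. The probability that no element of $S'$ dies in $G_1$ is thus at most $Q^{-8}$.

There are at most $Q^2$ sequences of integers greater than one with product at most $Q$. By (e) there are then at most $Q^3$ groups $N$, and each has $|\Aut N|\le Q^2$. So there are at most $Q^7$ maps $F_2\to\Aut(N)$ to consider, and some choice of $S'$ works for all of them.

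\medskip
\noindent\emph{Step 2: The kernel.} For nontrivial $u,v\in F_2$, choose a generator $z$ that does not commute with $u$, and put $v\circ u=v(u,zuz^{-1})$. The elements $u$ and $zuz^{-1}$ do not commute, so they freely generate a free group. Hence $v\circ u$ is nontrivial, and its length is at most $|v|(|u|+2)$. If $u$ maps into a normal subgroup of $G$, then $v\circ u$ maps to a value of $v$ on that subgroup.

Let $K'\le K$ consist of the elements that normalize every small factor. Then $R\le K'\le K$ are normal in $G$. The group $K/K'$ embeds in a symmetric group of degree at most $\log_2Q$. The group $K'/R$ embeds in the product of the automorphism groups of the small factors.

By Landau's bound on the orders of permutations and by (e), the elements of that symmetric group, and of each of those automorphism groups, have order at most some $h=Q^{o(1)}$. Apply (a) to the first $h$ powers of a generator. This gives a word $v$ of length $Q^{o(1)}$ that is a law in both $K/K'$ and $K'/R$. Let $v'$ be the word in (b), and put
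\[
S_Q=\{\,v'\circ(v\circ(v\circ u)):u\in S'\,\}.
\]
By Step 1, some $u\in S'$ maps into $K$. Then $v\circ u$ maps into $K'$, the next word maps into $R$, and the last one is trivial in $G$. The total length has grown by a factor $Q^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
An embedding of $F_2$ in $\Delta$ multiplies word lengths by at most a constant. So Theorem \ref{killer} gives the lower bound.

Each group in the second assertion contains $F_2$ and embeds in $\PGL_2(k)$ for a number field $k$. For surfaces this follows from Scott's embedding in the reflection group of the regular right-angled pentagon (see \cite{Patel}). For $3$-manifolds it follows from rigidity \cite{MR}. From here on, constants depend on $\Delta$.

Represent the generators by matrices with algebraic integer entries, and their inverses by the adjugates. A nontrivial element of length $n$ is then represented by a nonscalar matrix. Either an off-diagonal entry or the difference of the diagonal entries is nonzero, and all its Galois conjugates have absolute value at most $C^n$.

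Given $S$ of total length at most $L$, multiply together one such number for each element of $S$, along with the determinants of the generators. The result is a nonzero algebraic integer whose norm has absolute value at most $e^{CL}$. By the prime ideal theorem, some prime of norm $q\le CL$ does not divide it. Every element of $S$ survives in $\PGL_2(\mathbb F_q)$, which has order less than $q^3$.
\end{proof}

\section{Lift to a Regular Cover}

\begin{proof}[Proof of Corollary \ref{simple}]
The surface contains a $\pi_1$-injective pair of pants. We regard it as a thickened rose with group $F_2$, whose universal cover is a planar tree of valence four. A reduced path goes \emph{straight} at a vertex if it leaves by the edge opposite the one by which it arrived.

Replace each element of $S_Q$ by its commutator with a generator that does not commute with it, and then reduce cyclically. The new set still satisfies Theorem \ref{killer}, and its elements are null-homologous.

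A closed path in the rose that always goes straight crosses each edge in only one direction, so it is not null-homologous. After a cyclic permutation, we may therefore assume that each $s\in S_Q$ fails to go straight between its last letter and its first. Choose letters $x_s$ and $y_s$ so that $x_s\,s\,y_s$ goes straight at both junctions. Concatenate these words, inserting single letters where needed, to obtain a cyclically reduced word $\gamma$ of length at most $Q^{1/3+o(1)}$.

Fix $s$. Some conjugate of $\gamma$ has an axis $A$ in the tree that reads $x_s\,s\,y_s$ and passes through the vertices $1$ and $s$. Both $A$ and $s^{-1}A$ go straight through $1$. The first uses the edge that begins $s$, and the second uses the edge that begins $s^{-1}$. These two edges are adjacent in the cyclic order at $1$. So the two lines cross at $1$, their ends are linked, and the corresponding geodesics in the hyperbolic plane cross.

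The subgroup defining a regular cover of degree at most $Q$ contains some $s\in S_Q$. The two crossing geodesics for this $s$ project to the same elevation of $\gamma$, which is therefore not simple. The deck group permutes the elevations transitively, so none of them is simple. Taking $Q=\ell^{3-o(1)}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L. Babai and \'A. Seress, \emph{On the diameter of permutation groups}, European J. Combin. 13 (1992).

\bibitem{BMM} A. Beker, L. Mili\'cevi\'c and R. Mrazovi\'c, \emph{A note on the shortest law for the symmetric group}, arXiv:2607.08557.

\bibitem{Bou} K. Bou-Rabee, \emph{Quantifying residual finiteness}, J. Algebra 323 (2010).

\bibitem{BM} K. Bou-Rabee and D. B. McReynolds, \emph{Asymptotic growth and least common multiples in groups}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem{BT} H. Bradford and A. Thom, \emph{Short laws for finite groups and residual finiteness growth}, Trans. Amer. Math. Soc. 371 (2019).

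\bibitem{BrT} E. Breuillard and M. Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. 289 (2016).

\bibitem{BrS} A. Broder and E. Shamir, \emph{On the second eigenvalue of random regular graphs}, 28th Annual Symposium on Foundations of Computer Science (1987).

\bibitem{Buskin} N. V. Buskin, \emph{Economical separability in free groups}, Sib. Math. J. 50 (2009).

\bibitem{Carter} R. W. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. 21 (1993).

\bibitem{GK} N. Gupta and I. Kapovich, \emph{The primitivity index function for a free group, and untangling closed curves on hyperbolic surfaces}, Math. Proc. Cambridge Philos. Soc. 166 (2019).

\bibitem{HP} M. Hagen and P. Patel, \emph{Quantifying separability in virtually special groups}, Pacific J. Math. 284 (2016).

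\bibitem{Hall} M. Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949).

\bibitem{KM} M. Kassabov and F. Matucci, \emph{Bounding the residual finiteness of free groups}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{KT} G. Kozma and A. Thom, \emph{Divisibility and laws in finite simple groups}, Math. Ann. 364 (2016).

\bibitem{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

\bibitem{Patel} P. Patel, \emph{On a theorem of Peter Scott}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978); correction, ibid. 32 (1985).

\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem{Thom} A. Thom, \emph{About the length of laws for finite groups}, Israel J. Math. 219 (2017).

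\end{thebibliography}

\end{document}
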